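\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pH}{{}^{\mathfrak p}\!H}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Asymptotics of Betti numbers of moduli spaces\\ of coverings of a torus}
\author{Claude}
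\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Moduli spaces of coverings}

Fix an elliptic curve $E=\C/\Lambda$ and a genus $g\ge2$. A holomorphic map $X\to E$ of degree $d$ from a compact connected Riemann surface is determined, up to a translation of $E$, by the pullback $\omega$ of $dz$. The forms which arise are those with periods in $\Lambda$ and with area $d$ times the area of $E$, see \cite[Lemma 3.1]{EO}.

\begin{definition}
We write $\cM_d$ for the moduli space of such pairs $(X,\omega)$ with $X$ of genus $g$. No condition is imposed on the ramification. We write $b_i(\cM_d)$ for its rational Betti numbers.
\end{definition}

The space $\cM_d$ is a smooth algebraic orbifold of complex dimension
$$
n=2g-3\,.
$$
It is a finite union of closed leaves of the isoperiodic foliation of the Hodge bundle, and the Hurwitz space of simple coverings is dense in it. The action of $GL^+(2,\R)$ shows that its topology does not depend on $E$, so we take $\Lambda=\Z[\sqrt{-1}]$. The problem considered here is to find the growth of $b_i(\cM_d)$ when $g$ is fixed and $d\to\infty$.

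\subsection{Earlier work}

The components of $\cM_d$ are known from the classification of simple coverings by Berstein and Edmonds \cite{BE} and Gabai and Kazez \cite{GK}; see \cite{CDF} for general isoperiodic sets. For $g=2$, Kani \cite{Ka} identified the components with explicit open subsets of modular curves, which determines their topology. McMullen \cite{McM} described the leaves in genus $2$ and $3$ by means of Siegel spaces.

There is also an enumerative theory. The numbers of coverings with given branch points are coefficients of quasimodular forms \cite{Di,KZ,BO}, their asymptotics was computed by Eskin and Okounkov \cite{EO}, and the cycle classes of the $d$-elliptic loci in genus $2$ and $3$ were found by Lian \cite{Li}. Results on the stable homology of Hurwitz spaces, such as \cite{EVW,Bi}, concern a different limit, in which the number of branch points grows. To our knowledge, for $g\ge3$ it was not known in which degrees the bulk of the homology of $\cM_d$ lies.

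\subsection{Summary of results}

All implied constants may depend on $g$. Put $\sigma_k(d)=\sum_{e|d}e^k$.

\begin{theorem}\label{t1}
As $d\to\infty$, we have
$$
b_i(\cM_d)\asymp d^{2g-1}\quad\text{if}\quad 2g-3\le i\le 3g-5\,,
$$
and $b_i(\cM_d)=o(d^{2g-1})$ for all other $i$.
\end{theorem}

So for $g\ge3$ the homology does not concentrate in the middle degree. At the upper end of the range we find the exact asymptotics.

\begin{theorem}\label{t2}
We have $b_{3g-5}(\cM_d)\sim\kappa_g\,\sigma_{2g-1}(d)$, where
$$
\kappa_g=\frac{4}{|B_{2g}|}\left[\Big(\frac{5+3\sqrt5}{240}\Big)^{g}+\Big(\frac{5-3\sqrt5}{240}\Big)^{g}\right]
$$
and $B_{2g}$ is the Bernoulli number.
\end{theorem}

The Euler characteristic is much easier, and it has an exact formula. Brackets denote the extraction of a coefficient.

\begin{theorem}\label{t3}
The orbifold Euler characteristics are given by
$$
\sum_d\chi(\cM_d)\,q^d=-(2g-3)!\,\big[x^{2g-2}\big]\,
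\frac{1}{4\sinh^2\frac x2}\left(\prod_{m\ge1}\frac{(1-q^m)^2}{(1-q^me^{x})(1-q^me^{-x})}-1\right).
$$
Both $\chi(\cM_d)$ and $\sum(-1)^ib_i(\cM_d)$ are asymptotic to
$$
-\frac{1-2^{1-2g}}{(g-1)(2g-1)}\,\sigma_{2g-1}(d)\,.
$$
\end{theorem}

\subsection{Examples in low genus}

For $g=2$, Theorems \ref{t2} and \ref{t3} both give $b_1\sim\frac7{24}\sigma_3(d)$. For $g=3$ they give $\kappa_3=\frac7{360}$ and $\chi\sim-\frac{31}{320}\sigma_5(d)$. Together with Theorem \ref{t1} this yields
$$
b_3(\cM_d)\sim\frac{67}{576}\,\sigma_5(d)\,,\qquad b_4(\cM_d)\sim\frac{7}{360}\,\sigma_5(d)\,,
$$
and the remaining Betti numbers are $o(d^5)$.

\subsection{Lattice points and level structures}

The spaces $\cM_d$ are not given as coverings of one fixed space, so L\"uck's approximation theorem \cite{Lu} does not apply to them directly. We cut $\cM_d$ into pieces of bounded complexity, indexed by integral period vectors. In Section \ref{s2} we show that there are $O(d^{2g-1})$ such vectors, and that few of them lie in a given rational subspace. Hence most short loops in $\cM_d$ act trivially on the homology of the curve.

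In Section \ref{s3} we deduce that adding a level structure changes the normalized Betti numbers by $o(d^{2g-1})$, uniformly in the level. In Section \ref{s4} we fix $d$ and let the level grow. The normalized Betti numbers then tend to Euler characteristics of perverse sheaves. Section \ref{s5} studies these sheaves at products of Jacobians, where the computation becomes a sum over trees. The constants are evaluated in Section \ref{s6}.

\subsection{Some open problems}

For $g\ge4$ and $2g-3\le i<3g-5$ we obtain the order of growth, but we do not prove that $b_i/\sigma_{2g-1}(d)$ converges. Outside this range of degrees our error terms have no power saving. The method also gives no asymptotics for homology with finite coefficients.

\section{Counting period vectors}\label{s2}

\subsection{Notation}

Let $\Gamma=\Sp(2g,\Z)$ act on the Siegel space $\fH$. Let $\fS\subset\fH$ be the open Siegel set of matrices $\tau$ with
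$$
|\re\tau_{ij}|<c\,,\quad \im\tau=\nu^{\top}\operatorname{diag}(y_1,\dots,y_g)\,\nu\,,\quad 1<cy_1\,,\quad y_i<cy_{i+1}\,,
$$
where $\nu$ is upper unitriangular and $|\nu_{ij}|<c$. We fix $c$ so large that $\Gamma\fS=\fH$. By Siegel's reduction theory, the set
$$
\Sigma=\{\gamma\in\Gamma:\gamma\fS\cap\fS\ne\emptyset\}
$$
is finite.

A vector $p=(u,v)\in\C^g\times\C^g$ is the period vector of a holomorphic form on the abelian variety $\tau$ if and only if $v=\tau u$. Let $\fH_p$ be the set of such $\tau$. The area of $p$ is $\im\sum\bar u_iv_i$.

\begin{definition}
Let $\cP_d$ be the set of $p\in\Lambda^{2g}$ of area $d$ for which $\fH_p$ meets $\fS$.
\end{definition}

\subsection{The count}

\begin{proposition}\label{count}
We have $|\cP_d|=O(d^{2g-1})$. For every proper subspace $W\subset\Q^{2g}$ we have $|\cP_d\cap(W\otimes\C)|=o(d^{2g-1})$.
\end{proposition}

\begin{proof}
Take $p\in\cP_d$ and $\tau\in\fH_p\cap\fS$. The equation $\bar u^\top(\im\tau)u=d$ gives $y_i|u_i|^2\ll d$, and we have $|\tau_{ij}|\ll\min(y_i,y_j)$. Let $l$ be the last index with $u_l\ne0$. Choose powers of two
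$$
1=t_0\le t_1\le\dots\le t_l=\dots=t_g=t\,,\qquad t_i\asymp y_i\quad(1\le i\le l)\,.
$$
Then $t\ll d$ and
\begin{equation}\label{box}
|u_i|\ll\sqrt{d/t_i}\,,\qquad |v_i|\ll\sqrt{d\,t_i}\,.
\end{equation}
Choose $1\le k\le l$ minimizing $\delta=\sqrt{t_{k-1}/t_k}$, so that $t^{-1}\le\delta^2\le t^{-1/g}$. Substitute $v=\tau u$ into $\sum_{i\ge k}\bar u_iv_i$. The entries of $\im\tau$ with $i,j\ge k$ contribute a purely imaginary number. Estimating the other terms by \eqref{box}, we get
\begin{equation}\label{strip}
\re\sum_{i\ge k}\bar u_iv_i=O(d\delta)\,.
\end{equation}

Fix $l$ and the $t_i$. We count the vectors of area $d$ which satisfy \eqref{box} and \eqref{strip}. Write $u_l=eu'$, with $e$ a positive integer and $u'$ primitive in $\Lambda\cong\Z^2$. Then $e\ll\sqrt{d/t}$.

First fix $e$ and all coordinates other than $u_l,v_l$. The area prescribes the integer $m=\im\bar u_lv_l$, and $e$ must divide $m$. For given $u'$, the possible $v_l$ lie in one coset of $\Z u'$. One step in this coset moves $v_l$ by $|u'|$ and changes $\re\bar u_lv_l$ by $e|u'|^2$. So the number of $v_l$ is
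$$
\ll 1+\min\left(\frac{d\delta}{e|u'|^2},\frac{\sqrt{dt}}{|u'|}\right)
\le 1+\Big(\frac{d\delta}{e}\Big)^{1/2}\frac{(dt)^{1/4}}{|u'|^{3/2}}\,.
$$
Summing over $0<|u'|\ll e^{-1}\sqrt{d/t}$, we find $O(d\,\delta^{1/2}/e)$ pairs $(u_l,v_l)$.

Next we count the other coordinates, subject to $e\,|\,m$. Since $g\ge2$, we can pick $i\ne l$. The condition prescribes the determinant $\im\bar u_iv_i$ modulo $e$. The number of $2\times2$ matrices over $\Z/e$ with a given determinant is at most
$$
\sum_{w\in(\Z/e)^2}e\gcd(w,e)\le e^3\sum_{a|e}a^{-1}\ll e^{7/2}\,.
$$
All sides of the boxes \eqref{box} are $\gg e$, so each residue class contains $O(d^2/e^4)$ pairs $(u_i,v_i)$. This leaves $O(d^{2g-2}e^{-1/2})$ choices for the other coordinates.

Summing over $e$, we obtain
$$
O\big(d^{2g-1}\delta^{1/2}\big)=O\big(d^{2g-1}t^{-1/(4g)}\big)
$$
vectors. The sum of $t^{-1/(4g)}$ over all dyadic sequences $(t_i)$ converges. This proves the first claim.

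The convergence also shows that, for the second claim, we may assume $t$ bounded. Then $\re p$ and $\im p$ are integral vectors of length $O(\sqrt d)$ in $W$. There are $O(d^{(2g-1)/2})$ choices for the first. The area confines the second to an affine hyperplane of $W$, which leaves $O(d^{g-1})$ choices. The product is $O(d^{2g-3/2})$.
\end{proof}

\section{Comparison with level coverings}\label{s3}

\subsection{Definable pieces}

From now on $\ell$ runs over the powers $3,9,27,\dots$. Let $\Gamma(\ell)$ be the principal congruence subgroup, and let $I_\ell$ be its index in $\Gamma$. Put $A=\Gamma(3)\backslash\fH$. For a variety $Y$ over $A$, let $Y(\ell)$ be the pullback of the covering $\Gamma(\ell)\backslash\fH\to A$.

Let $C$ be the moduli space of smooth genus $g$ curves with a symplectic level $3$ structure. Then $\cT=\fH\times_AC$ is the Torelli space. If $\cT_p\subset\cT$ denotes the preimage of $\fH_p$, then
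$$
\cM_d=\Gamma\Big\backslash\bigsqcup_p\cT_p\,,
$$
where $p$ runs over the vectors of area $d$ in $\Lambda^{2g}$. The quotient of the same union by $\Gamma(3)$ is a smooth variety over $A$, which we call $M_d$.

The map $\fS\to A$ is definable in the o-minimal structure $\R_{\mathrm{an,exp}}$, see \cite{PS,KUY}. Hence the preimage $U\subset\cT$ of $\fS$ is definable, and so is the family $U\cap\cT_p$, $p\in\C^{2g}$. We use two facts from \cite[Chapters 8 and 9]{vdD}. A definable family of sets, with finitely many marked subsets, contains finitely many homeomorphism types. Its members have triangulations compatible with the marked subsets, whose open simplices are bounded in number and again form definable families.

\begin{lemma}\label{cells}
There is a complex $D_*$ of free $\Z\Gamma$-modules with the following properties.
\begin{itemize}
\item[\rm(a)] In degrees less than $4g$, the tensor products of $D_*$ with $\Q$ and with $\Q[\Gamma/\Gamma(\ell)]$ compute the homology of $\cM_d$ and of $M_d(\ell)$.
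\item[\rm(b)] Each basis element has a label $p\in\cP_d$, and each label is used $O(1)$ times.
\item[\rm(c)] The boundary of a basis element with label $p$ is a sum of $O(1)$ terms $\pm s\xi$, where $s\in\Sigma$ and $\xi$ is a basis element with label $s^{-1}p$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the sets
$$
W(\gamma_0,\dots,\gamma_r;p)=\gamma_0U\cap\dots\cap\gamma_rU\cap\cT_p\,,\qquad r\le4g\,.
$$
The group $\Gamma$ acts freely on their indices. So the \v Cech double complex of their singular chains consists of free modules and satisfies (a). Each orbit has one representative with $\gamma_0=1$. If the corresponding set is nonempty, then all $\gamma_i$ lie in $\Sigma$ and $p\in\cP_d$.

Triangulate the representatives by induction on $r$, definably in $p\in\C^{2g}$, and extend the triangulations by $\Gamma$. At step $r$, require each open simplex to lie in an open simplex of each of the $r+1$ sets obtained by omitting an index. There are finitely many steps and finitely many families, so each $W$ has $O(1)$ simplices.

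The inclusions among the sets $W$ induce order preserving maps of their posets of simplices, and they do so functorially. Open stars are contractible. Therefore, by \cite{McC}, each $W$ is naturally weakly equivalent to the order complex of its poset. Replace the singular chains by the simplicial chains of these order complexes, and take the total complex.
\end{proof}

\subsection{Uniform approximation}

The next proof uses L\"uck's bound on the number of small eigenvalues \cite{Lu}.

\begin{proposition}\label{compare}
We have $b_i(\cM_d)=O(d^{2g-1})$ and
$$
\sup_\ell\left|\,b_i(\cM_d)-\frac{b_i(M_d(\ell))}{I_\ell}\right|=o(d^{2g-1})\,.
$$
\end{proposition}

\begin{proof}
We may assume $i\le2n<4g$. The rank $R$ of $D_i$ is $O(d^{2g-1})$ by Proposition \ref{count}. This gives the first claim.

Let $\Delta=\partial^*\partial+\partial\partial^*$ on $D_i$. Let $\Delta_V$ be its specialization to $V=\Q$ or to $V=\Q[\Gamma/\Gamma(\ell)]$. This is a positive semidefinite integer matrix, and its kernel has the dimension of the homology in question. By (b) and (c), its norm is at most a constant $L\ge2$ depending only on $g$.

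The product of the nonzero eigenvalues is a positive integer. Hence the proportion of eigenvalues in $(0,\epsilon]$ is at most $\log L/\log\epsilon^{-1}$, and
\begin{equation}\label{luck}
0\le\frac{\tr(1-\Delta_V/L)^m-\dim\ker\Delta_V}{\dim V}\le R\left(\frac{\log L}{\log\epsilon^{-1}}+(1-\epsilon/L)^m\right).
\end{equation}

Consider the diagonal entry of $(1-\Delta/L)^m$ at a basis element with label $p$. By (c), it is a linear combination of elements $\gamma\in\Sigma^{2m}$ with $\gamma p=p$. Its normalized trace on $V$ lies in $[0,1]$, and it is independent of $V$ if only $\gamma=1$ occurs. The fixed vectors of any $\gamma\ne1$ form a proper rational subspace. So, for fixed $m$, Proposition \ref{count} shows that the normalized traces in \eqref{luck} for the two choices of $V$ differ by $o(d^{2g-1})$, uniformly in $\ell$. Now let $d\to\infty$, then $m\to\infty$, and then $\epsilon\to0$.
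\end{proof}

\section{Asymptotics in the level}\label{s4}

In this section all varieties are fixed and $\ell\to\infty$. A quantity is \emph{negligible} if it is $o(I_\ell)$. Sheaves have rational coefficients, and $\pH^i$ denotes perverse cohomology. The \emph{constituents} of a complex are the simple subquotients of its perverse cohomology sheaves.

\subsection{A vanishing theorem}

Let $B$ be a variety finite over $A$. For a perverse sheaf $P$ on $B$, put
$$
\bar\chi(P)=\chi(B,P)/I_3\,.
$$
Call $P$ \emph{geometric} if each of its constituents is a direct summand of a shift of some $Rf_*\Q_Y$, with $Y$ smooth quasiprojective and $f:Y\to B$ proper.

The following is a form of Gromov's vanishing theorem for K\"ahler hyperbolic manifolds \cite{Gr}. A counterpart with torsion coefficients was obtained by Reinecke \cite{Re} using perfectoid methods of Scholze, and the inequality $\bar\chi\ge0$ is due to Arapura and Patel \cite{AP}. We prove the version that we need.

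\begin{proposition}\label{vanish}
If $P$ is geometric, then $\dim H^j(B(\ell),P)$ is negligible for $j\ne0$. Consequently
$$
\dim H^0(B(\ell),P)/I_\ell\to\bar\chi(P)\ge0\,.
$$
\end{proposition}

\begin{proof}
Direct image under a finite map preserves perversity. So we may assume that $B=A$ and that $P$ is a summand of a shift of $Rf_*\Q_Y$. Choose a smooth projective compactification $\bar Y$, with simple normal crossing boundary $\partial Y$, which maps to the Satake compactification $\bar A$. Since $f$ is proper, $\partial Y$ is the preimage of $\bar A\setminus A$. Let $\bar Y(\ell)$ and $\bar A(\ell)$ be the normalizations in the level coverings. The first of these has only quotient singularities. Let $\lambda$ be the class of an ample line bundle on $\bar A$ which extends a power of the determinant of the Hodge bundle.

\emph{The boundary of $\bar Y(\ell)$ has negligible homology.} The monodromy around a component of $\partial Y$ is nontrivial, since otherwise the period map would extend across that component with values in $A$. As $\Gamma(3)$ is torsion free, the order of this monodromy modulo $\ell$ tends to infinity. So each point of $\partial Y$ has a negligible number of preimages. The claim follows by lifting a triangulation of $\partial Y$ compatible with its strata.

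\emph{Multiplication by $\lambda$ has negligible rank on $H^*(Y(\ell))$.} Replace $Y$ by a homotopy equivalent finite simplicial complex, and represent $\lambda$ by an integral cocycle $c$. The invariant K\"ahler form of $\fH$ has a bounded primitive \cite{Gr}. Hence $c=\delta\eta$ on the $\Gamma(3)$-covering, with $\eta$ a bounded cochain. If $a$ is a square summable cocycle, then $c\cup a=\delta(\eta\cup a)$, and $\eta\cup a$ is square summable. It follows that the operator
$$
\Psi(a,b)=(\delta a,\;c\cup a+\delta b)\,,\qquad \deg a=j\,,\quad\deg b=j+1\,,
$$
has von Neumann rank $\rk\delta_j+\rk\delta_{j+1}$. On a finite covering, the difference $\rk\Psi-\rk\delta_j-\rk\delta_{j+1}$ is the rank of $\lambda$ on $H^j$. L\"uck's theorem \cite{Lu} says that the normalized ranks of a matrix over $\Z\Gamma(3)$ converge to its von Neumann rank. This proves the claim.

By these two claims and duality, $\lambda$ has negligible rank on $H^*(\bar Y(\ell))$. Let $\bar P$ be the intermediate extension to $\bar A(\ell)$ of the pullback of $P$. By the decomposition theorem \cite[6.2.5]{BBD}, it is a summand of a shift of the direct image of $\Q_{\bar Y(\ell)}$. So $\lambda$ has negligible rank on $H^*(\bar P)$. The hard Lefschetz theorem \cite[6.2.10]{BBD} says that $\lambda^j:H^{-j}(\bar P)\to H^j(\bar P)$ is an isomorphism. Both groups are therefore negligible for $j>0$.

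Finally, the cohomology of $\bar P$ with supports in the boundary is a summand of that of $\bar Y(\ell)$, which is negligible. So $H^j(A(\ell),P)$ is negligible for $j\neq0$. The last assertion holds because Euler characteristics are multiplicative in finite coverings.
\end{proof}

\subsection{The limiting Betti numbers}

Let $B=\Gamma(3)\backslash\bigsqcup_p\fH_p$, with $p\in\Lambda^{2g}$ of area $d$. This variety is finite over $A$. It parametrizes principally polarized abelian varieties $J$ with a level $3$ structure and a homomorphism $J\to E$ of area $d$. We have $M_d=C\times_AB$. Put
$$
t:M_d\to B\,,\qquad K=Rt_*\Q\,,\qquad \beta_i(d)=\bar\chi(\pH^iK)\,.
$$

\begin{proposition}\label{beta}
The sheaves $\pH^iK$ are geometric, and
$$
b_i(\cM_d)=\beta_i(d)+o(d^{2g-1})\,,\qquad \chi(\cM_d)=\sum(-1)^i\beta_i(d)\,.
$$
\end{proposition}

\begin{proof}
Embed $M_d$ in a smooth variety projective over $B$, as the complement of a simple normal crossing divisor. Then $K$ is an iterated extension of shifted direct images of the constant sheaves on the closed strata. By the decomposition theorem, its constituents are geometric. Proposition \ref{vanish} and the perverse Leray spectral sequence give $b_i(M_d(\ell))/I_\ell\to\beta_i(d)$. Taking the alternating sum gives the second formula, and Proposition \ref{compare} gives the first.
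\end{proof}

\section{Curves of compact type and sums over trees}\label{s5}

\subsection{Strata and their dimensions}

Let $C^{\mathrm{ct}}\supset C$ be the moduli space of stable curves of compact type with level $3$ structure. It is a smooth variety, proper over $A$. Different nodes of a curve give different splittings of $(\Z/3)^{2g}$, so $C^{\mathrm{ct}}\setminus C$ is a simple normal crossing divisor. Its strata are indexed by trees $T$ whose vertices carry the summands of an orthogonal decomposition of $(\Z/3)^{2g}$. A vertex with zero summand is called \emph{rational}. It has valence at least $3$. We write $e(T)$ for the number of edges, and $\det T$ for the top exterior power of the vector space which they span.

Suppose $T$ has $r$ rational vertices and $k$ other vertices, of genera $g_1,\dots,g_k$. Let $a$ be the number of $g_i$ equal to $1$, and put $x=\sum\max(g_i-2,0)$. Then $e(T)=k+r-1$. By the Torelli theorem, only the positions of the nodes can move in a fiber of the open stratum of $T$ over $A$. So such a fiber has dimension
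\begin{equation}\label{fib}
f(T)=2e(T)-a-3r=g-2-r-x\,.
\end{equation}

\begin{lemma}\label{range}
We have $\pH^iK=0$ unless $2g-3\le i\le3g-5$.
\end{lemma}

\begin{proof}
The map $t$ is quasifinite and $\Q[n]$ is perverse. This gives the lower bound. The inclusion of $M_d$ in $C^{\mathrm{ct}}\times_AB$ is open and affine, so it preserves perversity. By \eqref{fib}, the fibers of this space over $B$ have dimension at most $g-2$. Direct image to $B$ therefore raises perverse degrees by at most $g-2$, see \cite[4.2.4]{BBD}. This estimate for the Torelli map is also used in \cite{Re}.
\end{proof}

Let $G\subset B$ be the closed locus where $J=J_1\times J_2$ as a polarized variety, $J_2\ne0$, and $J\to E$ vanishes on $J_2$. Put
$$
N=C^{\mathrm{ct}}\times_A(B\setminus G)\,.
$$
This space contains $M_d$, and we again write $t$ for its proper map to $B\setminus G$.

At a point of $N$, the form $\omega$ is nonzero on every component of positive genus. Absolute periods are a part of the period coordinates of a nonzero holomorphic form. So at such a point the period map of the Hodge bundle is a submersion, even after restriction to the stratum. It follows that $N$ is smooth of dimension $n$, and that $N\setminus M_d$ is a simple normal crossing divisor. Its closed strata $N_T$ are smooth of dimension $n-e(T)$.

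By Deligne's description of the direct image from the complement of such a divisor \cite{De}, the restriction of $K$ to $B\setminus G$ has a filtration with graded pieces
\begin{equation}\label{pieces}
\bigoplus_{e(T)=e}K_T\,,\qquad K_T=Rt_*\Q_{N_T}(-e)[-e]\otimes\det T\,.
\end{equation}
In the associated spectral sequences, each differential raises the total degree by $1$ and lowers $e$. The first differential is the sum, with the signs given by $\det T$, of the Gysin maps for the contractions of one edge.

Suppose that $\pH^mK_T$ has a constituent with support $Z$. Let $y$ be a general point of $Z$. By the decomposition theorem, the fiber of $N_T$ over $y$ has cohomology in degree $m-e(T)-\dim Z$. So this degree is at most $2f(T')$ for some tree $T'$ which contracts to $T$ and whose open stratum meets the fiber. The image of that open stratum has dimension $z=n-e(T')-f(T')\ge\dim Z$. By \eqref{fib},
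\begin{equation}\label{ineq}
m\le 3g-5-r(T')-x(T')-\big(e(T')-e(T)\big)-(z-\dim Z)\,.
\end{equation}
All four subtracted terms are nonnegative.

\subsection{A complex of trees}

Fix $k$ labeled nonrational vertices. Let $V_r=\bigoplus\det T$, the sum being over the trees with these vertices and $r$ rational ones. Let $\partial:V_1\to V_0$ be the signed sum of the contractions of the edges at the rational vertex. This is a small part of Kontsevich's graph model for configuration spaces \cite{Ko}.

\begin{lemma}\label{trees}
The cokernel of $\partial$ has dimension $(k-1)!$.
\end{lemma}

\begin{proof}
Consider a trivalent rational vertex with neighbors $i<j<l$. Its relation expresses a tree with edges $il,jl$ through the trees with edges $ij,il$ and $ij,jl$. This lowers the sum of the larger ends of the edges. Hence the cokernel is spanned by the $(k-1)!$ trees in which each vertex other than $1$ has exactly one smaller neighbor.

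Send a tree in $V_0$ to the product of the forms $d\log(z_i-z_j)$ over its edges. The images of the above trees are linearly independent \cite{Ar}. It remains to see that this map vanishes on $\partial V_1$. For a rational vertex with neighbors $1,\dots,s$, this follows from the identity
$$
\sum_{i=1}^s(-1)^{i-1}\bigwedge_{j\ne i}d\log(z_i-z_j)=0\,,
$$
which is the residue theorem in $w$ for $\bigwedge_jd\log(w-z_j)$.
\end{proof}

\subsection{The locus $G$}

\begin{lemma}\label{ghost}
We have $\sup_\ell\,\dim H^{3g-5}(G(\ell),K)/I_\ell=o(d^{2g-1})$.
\end{lemma}

\begin{proof}
Decompositions $J=J_1\times J_2$ with both factors nonzero are parametrized by a variety over $A$. Its pullback to $\fS$ is definable, so it has finitely many components. Hence only finitely many splittings of $\Z^{2g}$ come from decompositions of points of $\fS$. Thus the preimage of $G$ in $\fH_p\cap\fS$ depends definably on $p$, and it is empty unless $p$ lies in one of finitely many proper rational subspaces. By Proposition \ref{count}, it is nonempty for $o(d^{2g-1})$ vectors $p\in\cP_d$.

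Compute $H^*(G(\ell),K)$ by the \v Cech spectral sequence for the translates of $\fS$, as in Lemma \ref{cells}. In a given degree there are $I_\ell\cdot o(d^{2g-1})$ nonzero terms. Each comes from a set $\fH_p\cap\fS\cap s_1\fS\cap\dots\cap s_r\fS$ with $s_i\in\Sigma$. Let $W$ be the preimage of this set in $\fS\times_AC^{\mathrm{ct}}$. Let $j:W_0\to W$ be the inclusion of the smooth curves, and let $W_G$ be the part of $W$ over $G$. By proper base change, the term is $H^*(W_G,Rj_*\Q)$. This is a finite dimensional topological invariant of the triple $(W,W_0,W_G)$. These triples have finitely many homeomorphism types, so the terms have bounded dimension.
\end{proof}

\subsection{The top degree}

Put $S_k=\sum_{d\ge1}\sigma_k(d)q^d$.

\begin{proposition}\label{top}
We have
$$
\beta_{3g-5}(d)=-\big[w^gq^d\big]\log\Big(1-wS_1-w^2\,\frac{S_3-S_1}{12}\Big)+o(d^{2g-1})\,.
$$
\end{proposition}

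\begin{proof}
We first describe the analogs of $B$ in genus $1$ and $2$, as orbifolds without level structure. In genus $1$ there are $\sigma_1(d)$ points, one for each sublattice of index $d$ in $\Lambda$.

In genus $2$, the periods span a sublattice of index $d/e$, where $e\,|\,d$. Each such sublattice gives one component. It is the quotient of the upper half plane by the principal congruence subgroup of level $e$ in $\SL(2,\Z)$, see \cite{Ka}. The components with $e=1$ make up the analog of $G$. Each of the others contains only finitely many products of elliptic curves. Their total Euler characteristic is
$$
-\frac1{12}\sum_{e|d,\ e>1}\sigma_1(d/e)\,|\SL(2,\Z/e)|=-\frac{\sigma_3(d)-\sigma_1(d)}{12}\,.
$$

Take a product of $k$ such points and curves, with $e>1$ for the curves, of total genus $g$ and total area $d$. Add a level $3$ structure, and call each resulting connected subvariety $Z\subset B$ \emph{small}, with $k$ factors. A polarized decomposition of $J$ is determined by its reduction modulo $3$, because the indecomposable factors of $J$ are unique. So $Z$ is the image of a smooth variety under a finite injective map. It is closed in $B$ and disjoint from $G$. The sheaf $P_Z=\Q_Z[\dim Z]$ is simple and perverse, and
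\begin{equation}\label{small}
\sum_{Z\text{ with $k$ factors}}\bar\chi(P_Z)=\frac1{k!}\,\big[w^gq^d\big]\Big(wS_1+w^2\,\frac{S_3-S_1}{12}\Big)^k.
\end{equation}

Now apply perverse cohomology to \eqref{pieces}. By \eqref{ineq}, there are no terms in degrees above $3g-5$. A constituent in degree $3g-5$ has $T'=T$, $r=x=0$ and $\dim Z=z$, so its support $Z$ is small. Conversely, let $Z$ be small, and let $T$ be a tree whose nonrational vertices are the factors of $Z$. Over the general point of $Z$, the fiber of $N_T$ is a product of compactified configuration spaces, taken modulo translations for the elliptic vertices and modulo $PGL(2)$ for the rational ones. It is smooth, projective and connected. Its top cohomology contributes one copy of $P_Z$, in degree $3g-5-r$. So the $P_Z$-isotypic part in degree $3g-5$ is $P_Z\otimes V_0$.

A differential into this part starts in degree $3g-6$, at a tree with $e(T)\ge k$. For a copy of $P_Z$ in such a term, $T'$ has $k$ nonrational vertices and at least $k$ edges. Hence $r(T')\ge1$, and \eqref{ineq} forces $T'=T$ and $r=1$. These copies form $P_Z\otimes V_1$. A Gysin map takes the class of a point to the class of a point, so the differential is $\partial$. By Lemma \ref{trees}, the constituents of $\pH^{3g-5}K$ off $G$ are the $P_Z$, each with multiplicity $(k-1)!$. Together with \eqref{small}, this gives the logarithm.

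The small subvarieties avoid $G$, so the remaining constituents form a direct summand $P'$ of $\pH^{3g-5}K$, supported on $G$. By Lemma \ref{range} there is a projection $K\to P'[5-3g]$, and it factors through the restriction of $K$ to $G$. By Proposition \ref{vanish}, the induced map on $H^{3g-5}(B(\ell),\,\cdot\,)$ has negligible cokernel. Lemma \ref{ghost} now gives $0\le\bar\chi(P')=o(d^{2g-1})$.
\end{proof}

\subsection{The intermediate degrees}

\begin{proposition}\label{mid}
Let $y\in B\setminus G$ be a point at which $J=E_1\times\dots\times E_g$ is a polarized product of elliptic curves. For $2g-3\le m\le3g-5$, the skyscraper sheaf at $y$ is a constituent of $\pH^mK$.
\end{proposition}

\begin{proof}
The filtration \eqref{pieces} and the decomposition theorem hold for mixed Hodge modules \cite{Sa}. For a complex $L$ of such modules, put
$$
\Phi^m(L)=\gr_F^{\,n}H^m(L_y)\,,
$$
where $F$ is the Hodge filtration on the stalk. This is a cohomological functor. If $Y_T$ is the fiber of $N_T$ over $y$ and $e=e(T)$, then
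$$
\Phi^m(K_T)=\gr_F^{\,n-e}H^{m-e}(Y_T)\otimes\det T\,.
$$

If $T$ has fewer than $g$ nonrational vertices, then $Y_T$ lies in deeper strata, so $\dim Y_T<n-e$. The Hodge indices of a variety do not exceed its dimension \cite{De}. Hence $\Phi^*$ vanishes on $K_T$, and also on its constituents, which are shifted direct summands. If $T$ has $g$ nonrational vertices, then $K_T$ has finite support. It follows that $\Phi^*$ vanishes on all constituents of $K$ except those supported at $y$. On these it is concentrated in degree $0$. So it suffices to prove that $\Phi^m(K)\ne0$.

Apply $\Phi^*$ to \eqref{pieces}. Only the trees with nonrational vertices $E_1,\dots,E_g$ contribute. They have $e\ge g-1$, and $Y_T$ is smooth and projective of dimension $n-e$. The term in total degree $m'$ is pure of weight $m'+e$. Take the part of weight $m+g-1$. We find that $\Phi^m(K)$ has as a subquotient the cokernel of the Gysin map from the trees with $r=1$ to those with $r=0$. By duality and complex conjugation, this cokernel has the same dimension as the kernel of the signed restriction map
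\begin{equation}\label{res}
\bigoplus_{r(T)=0}H^0(Y_T,\Omega^v)\otimes(\det T)^*\longrightarrow\bigoplus_{r(T)=1}H^0(Y_T,\Omega^v)\otimes(\det T)^*\,,
\end{equation}
where $v=3g-5-m$ lies between $0$ and $g-2$.

For $v=0$, the map \eqref{res} is the transpose of $\partial$. By Lemma \ref{trees}, its kernel contains a vector $(c_T)$ with some $c_{T_0}\ne0$.

For distinct $i,j,l$, consider the two points of $E_i$ at which the branches containing $E_j$ and $E_l$ are attached. Their difference defines morphisms $Y_T\to E_i$, compatible with restriction. Pulling back a nonzero holomorphic form on $E_i$, we get a compatible system of $1$-forms on the $Y_T$. Let $n_i$ be the valence of $E_i$ in $T_0$. Suitable differences map $Y_{T_0}$ birationally onto $\prod E_i^{\,n_i-1}$, which has dimension $g-2$. So some product $\alpha$ of $v$ of these $1$-forms is nonzero on $Y_{T_0}$. Then $(c_T\,\alpha|_{Y_T})$ is a nonzero element of the kernel of \eqref{res}.
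\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The upper bound is in Proposition \ref{compare}. Outside the stated range, apply Proposition \ref{beta} and Lemma \ref{range}. Inside the range, every constituent of $\pH^iK$ has $\bar\chi\ge0$. So Proposition \ref{mid} and \eqref{small} with $k=g$ give
$$
\beta_i(d)\ge\frac1{g!}\,\big[q^d\big]S_1^{\,g}\ge\frac1{g!}\sum_{d_1+\dots+d_g=d}d_1\cdots d_g\gg d^{2g-1}
$$
for $d\ge g$. Proposition \ref{beta} finishes the proof.
\end{proof}

\section{Evaluation of the constants}\label{s6}

\subsection{The limit $q\to1$}

As in \cite{EO}, we read off the leading constant from the behavior of a quasimodular form at $q=e^{-h}$, $h\to+0$. Give $S_{2j-1}$ the weight $2j$, and recall that
\begin{equation}\label{eis}
S_{2j-1}(e^{-h})\sim(2j-1)!\,\zeta(2j)\,h^{-2j}\,.
\end{equation}

\begin{lemma}\label{qm}
Let $Q$ be a polynomial of weight at most $2g$ in $S_1,S_3,\dots$, and let $\gamma=\lim h^{2g}Q(e^{-h})$. Then
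$$
\big[q^d\big]Q=\frac{\gamma}{(2g-1)!\,\zeta(2g)}\,\sigma_{2g-1}(d)+o(d^{2g-1})\,.
$$
\end{lemma}

\begin{proof}
By the structure theorem for quasimodular forms \cite{KZ}, $Q$ is a linear combination of a constant and of $j$-th derivatives of Eisenstein series and cusp forms of weight $k$, with $k+2j\le2g$. The coefficients of these derivatives are $O(d^{\,j+k-1}\log d)$. They are $o(d^{2g-1})$ unless $j=0$ and $k=2g$. Cusp forms of weight $2g$ have coefficients $O(d^g)$. So only the multiple of $S_{2g-1}$ matters, and \eqref{eis} determines it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Apply Lemma \ref{qm} to Proposition \ref{top}. We get
$$
\gamma=-\big[w^g\big]\log\Big(1-\frac{\pi^2}{6}w-\frac{\pi^4}{180}w^2\Big)
=\frac{\pi^{2g}}{g}\sum_\pm\Big(\frac{5\pm3\sqrt5}{60}\Big)^g.
$$
Now use $\zeta(2g)=(2\pi)^{2g}|B_{2g}|/(2\,(2g)!)$ and Proposition \ref{beta}.
\end{proof}

\subsection{The Euler characteristic}

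Cordes, Moore and Ramgoolam \cite{CMR} expressed Euler characteristics of Hurwitz spaces through powers of one central element of the group algebra of the symmetric group. For a torus modulo translations, the power is replaced by a logarithm.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $N_k$ be the generating series for connected coverings of $E$ whose branch locus is a given set of $k$ points. A covering of genus $g$ and degree $d$ is counted with weight $u^{2g-2}q^d/|\mathrm{Aut}|$. The orbifold of $k$-element subsets of $E$ modulo translation has Euler characteristic $(-1)^{k-1}/k$. Stratifying by $k$, we get
\begin{equation}\label{strat}
\sum_d\chi(\cM_d)\,q^d=\big[u^{2g-2}\big]\sum_{k\ge1}\frac{(-1)^{k-1}}kN_k\,.
\end{equation}

By a theorem of Jucys \cite{Ju}, the element $\sum_\pi u^{d-\#\mathrm{cycles}(\pi)}\pi$ acts in the irreducible representation $\mu$ as $\prod_{\square\in\mu}(1+u\,c(\square))$, where $c(\square)$ is the content of a box. The character formula for the number of coverings, see \cite{Di}, therefore gives
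$$
\sum_k\binom skN_k=\log\sum_\mu q^{|\mu|}\prod_{\square\in\mu}\big(1+u\,c(\square)\big)^s\,,\qquad s=0,1,2,\dots\,.
$$
Each coefficient on either side is a polynomial in $s$. Differentiating at $s=0$ and comparing with \eqref{strat}, we find
$$
\sum_d\chi(\cM_d)\,q^d=-\frac1{2g-2}\Big\langle\sum_{\square\in\mu}c(\square)^{2g-2}\Big\rangle,
$$
where the brackets denote the average over all partitions with weights proportional to $q^{|\mu|}$. Summation along the rows gives, for $\re x>0$,
$$
2\sinh\tfrac x2\,\sum_{\square\in\mu}e^{xc(\square)}=\sum_{i\ge1}e^{x(\mu_i-i+1/2)}-\frac1{2\sinh\frac x2}\,.
$$
By the one-point formula of Bloch and Okounkov \cite{BO}, the average of the sum on the right is the infinite product in Theorem \ref{t3} divided by $2\sinh\frac x2$. This proves the exact formula.

The product equals $\exp\big(2\sum_{j\ge1}S_{2j-1}\,x^{2j}/(2j)!\big)$. Put $x=hy$. By \eqref{eis}, the product tends coefficientwise to $\pi y/\sin\pi y$, as in \cite{EO}. So Lemma \ref{qm} applies with
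$$
\gamma=-(2g-3)!\,(2-2^{2-2g})\,\zeta(2g)\,.
$$
This gives the asymptotics of $\chi(\cM_d)$. By Proposition \ref{beta}, the alternating sum of the Betti numbers differs from $\chi(\cM_d)$ by $o(d^{2g-1})$.
\end{proof}

\end{document}
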